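# Yesterday's Interference: The Fading Interference Channel with Delayed State Information to Within One Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two users share a fading Gaussian interference channel whose state is known to the receivers and reaches the transmitters only with delay. For every fading law that is i.i.d. over time and has finite logarithmic moments, we characterize the capacity region to within one bit per receive antenna. The four links may be arbitrarily dependent and non-identically distributed. For injective deterministic channels with state, the characterization is exact. In the coding scheme, each transmitter serves as a relay shared by both receivers: it reconstructs the interference it has caused, quantizes it at the noise level, and hashes the result into its next codeword. The receivers decode jointly, without recovering the quantization indices. We also give an explicit approximate region for single-antenna channels, and a constant-gap characterization of the two-user broadcast channel with delayed state information under arbitrary fading.

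## I. Introduction

Maddah-Ali and Tse [2] discovered that channel state information can be valuable even when it says nothing about the present channel. A transmitter that learns the past state can work out what each receiver overheard. One later transmission can then remove interference at one receiver and supply a missing equation to another. The resulting gain in degrees of freedom is well understood for two users. At finite power, however, the known results are tied to particular fading laws. With fixed gains, by contrast, the one-bit theorem of Etkin, Tse and Wang [3] holds for all channel parameters.

Consider the two-user fading interference channel

$$
\begin{aligned}
Y_1&=H_{11}X_1+H_{12}X_2+Z_1,\\
Y_2&=H_{21}X_1+H_{22}X_2+Z_2,
\end{aligned}\tag{1}
$$

where $X_k\in\mathbb C^{M_k}$, $Y_k\in\mathbb C^{N_k}$, and the noises $Z_k\sim\mathcal{CN}(0,I)$ are independent. The four matrices are determined by a state $S$ that is i.i.d. over time and independent of the noises. The law of $S$ is arbitrary, subject only to $\mathbb E\log(1+\|H_{jk}\|^2)<\infty$. Logarithms are to base 2.

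User $k$ has an independent uniform message $W_k\in\{1,\dots,2^{nR_k}\}$. At time $t$ it sends a function $X_{k,t}$ of $(W_k,S^{t-1})$, subject to $\frac1n\sum_t\mathbb E\|X_{k,t}\|^2\le P_k$. Receiver $k$ estimates $W_k$ from $(Y_k^n,S^n)$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

What should a transmitter do once it learns the state? Take a binary channel in which each link is either on or off, and let the users send bits $a$ and $b$. Suppose first that only the direct link of user 1 is off. Receiver 1 hears $b$ and receiver 2 hears $a\oplus b$, so neither has its own bit. Delivering the single bit $a$ to both receivers now completes both transmissions.

Suppose instead that only the link from transmitter 1 to receiver 2 is off. Receiver 1 hears $a\oplus b$ and receiver 2 hears $b$. Resending $a$ would create new interference at receiver 2. Resending $b$ helps receiver 1 and costs receiver 2 nothing, because it can subtract $b$. In both cases the useful signal is one that a transmitter has placed on the other user's receiver, and it can be identified only in hindsight.

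A similar two-for-one effect was studied by Razaghi, Hong, Zhou, Yu and Caire [1] for a static interference channel with a shared out-of-band relay. Their generalized hash-and-forward (GHF) strategy has two ingredients. The quantizer is chosen to keep a certain penalty term bounded, without regard to distortion. Each destination then uses the hashed description jointly with its own observation, without having to reconstruct it.

Channel (1) has no relay, but delayed state information lets each transmitter act as one. We show that GHF, applied in this way, achieves $\mathcal C$ to within one bit per receive antenna for every fading law. The analysis needs no division into interference regimes, because each of the four decoding constraints of a receiver has a matching upper bound.

The results concern two users, i.i.d. fading, and receivers that know the full state. For multiple antennas the region is single-letter, but evaluating it still requires an optimization over input distributions.

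### A. Related Work

For a constant state, El Gamal and Costa [5] found the capacity region of injective deterministic interference channels. Telatar and Tse [4] extended this to a noisy class, obtaining a gap of one bit per receive antenna. We take from [4] the channel class, the use of an independent copy of the interference as a genie, and the form of the gap. Their transmitter generates this copy while encoding, which is impossible when the current state is unknown.

For channel (1) with delayed state information, Vaze and Varanasi [6] determined the degrees-of-freedom region under generic fading. Vahid, Maddah-Ali and Avestimehr [7] found the capacity region of the binary channel with i.i.d. on-off links. Vahid and Calderbank [8] showed that, in that channel, each transmitter needs only the states of its outgoing links. Sebastian, Karakus and Diggavi [9] obtained constant gaps for single-antenna channels without instantaneous state information. Their gaps depend on the fading law through its logarithmic Jensen gap, which is not bounded over all laws. Zhu and Guo [10] obtained a universal gap for one-sided interference with no transmitter state information.

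For the broadcast channel with delayed state information, a gap of 1.81 bits per user is known under i.i.d. Rayleigh fading with single-antenna receivers [11]. Wang and Han [12] found the capacity region of two-receiver multiple-input packet erasure channels. To our knowledge, no gap uniform over fading laws was known for either Gaussian channel with delayed state information.

Several of the coding tools are established. Quantizing and retransmitting past interference appears in [14], and broadcasting descriptions of the previous block in [15]. Mapping a description directly to a codeword, so that each receiver exploits its own side information, is due to Tuncel [16]. He, Yang and Piantanida have used such coding for broadcast channels with state feedback. Our error analysis follows noisy network coding [17]. The contribution here is the placement of the descriptions in superposition codes and the converse that matches it term by term.

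### B. Organization

Section II describes the strategy and its achievable region. Section III characterizes the capacity region and evaluates it for single-antenna channels. Section IV treats the broadcast channel, and Section V concludes. The longer proofs are in the appendices.

## II. Generalized Hash-and-Forward at the Transmitters

The proofs use only the following structure, which is that of [4] with a state added:

$$
Y_1=\phi_1(X_1,T_2,S),\qquad Y_2=\phi_2(X_2,T_1,S).\tag{2}
$$

Here $T_1$ and $T_2$ are drawn independently from $p(t_k|x_k,s)$, and each $\phi_k$ is one-to-one in its second argument when the other two are fixed. Channel (1) has this form with $T_1=H_{21}X_1+Z_2$ and $T_2=H_{12}X_2+Z_1$. Throughout, the channel is either (1) or a channel of the form (2) with finite alphabets.

An *input law* is a distribution $p(q)p(u_1,x_1|q)p(u_2,x_2|q)$ on standard Borel alphabets, independent of $S$, that satisfies $\mathbb E\|X_k\|^2\le P_k$ in the Gaussian case. Let $V_k$ be a second output of the channel $p(t_k|x_k,s)$, independent of everything else given $(X_k,S)$. For example, in (1) we have $V_1=H_{21}X_1+Z_2'$ with fresh noise $Z_2'$.

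Transmission takes place in blocks. After each block, transmitter $k$ learns the state and quantizes its interference using the test channel $V_k$. The quantization index selects a random cloud center $U_k^n$ for the next block, on which the message is superposed. This random selection is the hash. Its rate may exceed what either receiver can decode.

*Convention.* All single-letter information quantities of an input law are conditioned on $(Q,S)$. They are finite under our assumptions.

Define the description rates $\rho_k=I(X_k;V_k|U_k)$, and put

$$
\begin{aligned}
a_1&=I(X_1;Y_1|X_2), & c_1&=I(X_1,X_2;Y_1)-\rho_2,\\
b_1&=I(X_1;Y_1,V_1|U_1,X_2), & d_1&=I(X_1,X_2;Y_1,V_1|U_1)-\rho_2,
\end{aligned}\tag{3}
$$

$$
\mu_1=\min\{a_1,b_1,c_1,d_1\},\qquad \Delta_1=I(X_2;T_2|U_2,V_2).\tag{4}
$$

The quantities for user 2 are obtained by exchanging the indices. Injectivity gives $\rho_2=I(X_2;Y_1|X_1,U_2)$. Hence $c_1=I(X_1,U_2;Y_1)$ and $d_1=I(X_1,U_2;Y_1,V_1|U_1)$, so $\mu_1\ge0$.

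**Theorem 1 (Achievable region of GHF).** *For every input law, the pair $\big((\mu_1-\Delta_1)^+,(\mu_2-\Delta_2)^+\big)$ belongs to $\mathcal C$.*

*Proof.* Receiver 1 keeps the list of all quantization index sequences and looks for a message consistent with some member of the list. In a given block, a candidate may have the wrong cloud center for neither transmitter, for transmitter 1, for transmitter 2, or for both. These four cases give the constraints involving $b_1$, $a_1$, $d_1$ and $c_1$, respectively. Appendix A contains the full proof. ∎

**Remark 1.** The term $\Delta_1$ plays the role of the quantization penalty in [1]. It measures the part of the interference at receiver 1 that the description fails to explain. Matching the test channel to the physical cross link bounds this penalty for all states at once.

## III. Approximate Capacity Region

Let $\mathcal O$ be the closure of the union, over all input laws, of the rectangles $[0,\mu_1]\times[0,\mu_2]$.

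**Theorem 2.** *The capacity region satisfies $\mathcal C\subseteq\mathcal O$. Moreover:*

1. *For the Gaussian channel (1), if $(R_1,R_2)\in\mathcal O$, then*
$$
\big((R_1-r_1)^+,(R_2-r_2)^+\big)\in\mathcal C,\qquad r_1=\mathbb E\operatorname{rank}H_{12},\quad r_2=\mathbb E\operatorname{rank}H_{21}.
$$
*In particular, the gap for user $k$ is at most $N_k$ bits, and at most one bit for single-antenna channels.*

2. *For a finite-alphabet channel (2) in which each $T_k$ is a function of $(X_k,S)$, we have $\mathcal C=\mathcal O$.*

*Proof.* The inclusion $\mathcal C\subseteq\mathcal O$ is proved in Appendix B. By Theorem 1, it remains to bound the penalties.

In the deterministic case $V_2=T_2$, so $\Delta_1=0$.

In the Gaussian case, fix $S$ and let $r=\operatorname{rank}H_{12}$. The components of $T_2$ and $V_2$ orthogonal to the range of $H_{12}$ are independent noise and can be discarded. In the remaining $r$ dimensions, $T_2-V_2=Z_1-Z_1'$ has covariance $2I$. Therefore

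$$
h(T_2|U_2,V_2)-h(T_2|X_2)\le h(Z_1-Z_1')-h(Z_1)=r.
$$

Averaging over $S$ gives $\Delta_1\le r_1$. The same argument gives $\Delta_2\le r_2$. ∎

**Remark 2.** For finite alphabets, $\mathcal O$ is computable. Given $p(x_1|q)$ and $p(x_2|q)$, the variable $U_1$ enters the eight bounds only through $\rho_1$, $b_1$ and $I(X_1,X_2;Y_1,V_1|U_1)$. The support lemma [21, Appendix C] therefore allows $|\mathcal U_k|\le|\mathcal X_k|+2$ and $|\mathcal Q|\le8$.

**Remark 3.** In the scheme for (1), transmitter 1 uses only $H_{21}$ and transmitter 2 uses only $H_{12}$, each after the block has ended. Any fixed feedback delay can be absorbed by idle slots between blocks. Theorem 2 thus also holds when each transmitter learns just its outgoing cross link, with any fixed positive delay.

**Remark 4.** Finite-valued current state information is also covered. Suppose transmitter $k$ learns a finite-valued function $A_k$ of $S_t$ before time $t$. Its action is then a table $(x(a))_a$. Taking $(\sqrt{\Pr(A_k=a)}\,x(a))_a$ as the input gives a channel of the form (1) with the same expected power and the same ranks.

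### A. Finite-Field Fading

Consider (1) without noise, with scalar inputs and gains in a finite field $\mathbb F$. Measure rates in units of $\log|\mathbb F|$, and let $E_{jk}$ be the event $H_{jk}\neq0$.

**Corollary 1.** *For any joint law of the four gains, $\mathcal C$ consists of the nonnegative pairs that satisfy, for some $\alpha_1,\alpha_2\in[0,1]$,*

$$
\begin{aligned}
R_1&\le \Pr(E_{11}),\\
R_1&\le \alpha_1\Pr(E_{11}\cup E_{21}),\\
R_1&\le \Pr(E_{11}\cup E_{12})-\alpha_2\Pr(E_{12}),\\
R_1&\le (1-\alpha_2)\Pr(E_{12})+\alpha_1\Pr\big(E_{21}\cup(E_{11}\setminus E_{12})\big),
\end{aligned}
$$

*and the same inequalities with the indices exchanged.*

*Proof.* Put $\alpha_k=H(X_k|U_k)$. Then $\rho_2=\alpha_2\Pr(E_{12})$, and $b_1$ equals the second bound. The first and third bounds follow because a symbol has entropy at most one.

For the fourth, fix the state. On $E_{12}$, the entropy $H(Y_1,V_1|U_1)$ is at most $1+\alpha_1\mathbf 1_{E_{21}}$. Off $E_{12}$, it equals $\alpha_1\mathbf 1_{E_{11}\cup E_{21}}$.

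All these bounds hold with equality when $X_k$ is uniform and $U_k$ is $X_k$ erased with probability $\alpha_k$. Theorem 2 completes the proof. ∎

As a check, let the links be on independently with probability $p>0$, and put $\bar p=1-p$. The choice $\alpha_k=R_k/(1-\bar p^2)$ makes the fourth bound redundant. What remains is $R_1\le p$ and $(1+\bar p)R_1+R_2\le p(1+\bar p)^2$, with their mirror images. This is the region of [7].

### B. Single-Antenna Gaussian Fading

For single antennas, the optimization over input laws can be replaced by linear constraints, at the price of a larger constant. Normalize $P_k=1$ and put $g_{jk}=|H_{jk}|^2$. For measurable functions $\alpha_k:[0,\infty)\to[0,1]$, define

$$
F_k(\gamma)=\int_0^{\log(1+\gamma)}\alpha_k(x)\,dx .
$$

The value $\alpha_k(x)$ can be read as the fraction of signal level $x$ that carries fresh information. Let $\mathcal L$ be the closure of the set of nonnegative pairs that satisfy, for some $\alpha_1,\alpha_2$,

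$$
\begin{aligned}
R_1&\le\mathbb E\log(1+g_{11}),\\
R_1&\le\mathbb E\,F_1(g_{11}+g_{21}),\\
R_1&\le\mathbb E\big[\log(1+g_{11}+g_{12})-F_2(g_{12})\big],\\
R_1&\le\mathbb E\Big[\log(1+g_{12})-F_2(g_{12})+F_1\Big(g_{21}+\frac{g_{11}}{1+g_{12}}\Big)\Big],
\end{aligned}\tag{5}
$$

and the same inequalities with the indices exchanged.

**Theorem 3.** *If $(R_1,R_2)\in\mathcal C$, then $((R_1-1)^+,(R_2-1)^+)\in\mathcal L$. If $(R_1,R_2)\in\mathcal L$, then $((R_1-11)^+,(R_2-11)^+)\in\mathcal C$.*

*Proof.* The four lines of (5) approximate $a_1,b_1,c_1,d_1$. Appendix C shows that every input law defines profiles $\alpha_k$, and that every profile is approximately realized by a digit expansion. The use of such expansions for arbitrary fading goes back to Tse and Yates [13]. ∎

## IV. Extension to the Broadcast Channel

Now let one transmitter with $M$ antennas and power $P$ hold both messages, and let

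$$
Y_k=H_kX+Z_k,\qquad k=1,2.\tag{6}
$$

The assumptions on the state and noise are as before. Let $\mathcal B$ be the closure of the set of nonnegative pairs satisfying

$$
\begin{aligned}
R_1&\le I(\bar X_1;Y_1,Y_2|\bar U_1,S), & R_2&\le I(\bar U_1;Y_2|S) &&\text{under the input }\bar X_1,\\
R_2&\le I(\bar X_2;Y_1,Y_2|\bar U_2,S), & R_1&\le I(\bar U_2;Y_1|S) &&\text{under the input }\bar X_2,
\end{aligned}\tag{7}
$$

for some two pairs $(\bar U_k,\bar X_k)$, independent of $S$, with $\mathbb E\|\bar X_k\|^2\le P$. This is the standard outer bound obtained by giving one receiver both outputs, as in [2].

**Theorem 4.** *The capacity region of (6) is contained in $\mathcal B$, even if past outputs are fed back along with past states. With delayed states alone, every pair in $\mathcal B$ is achievable to within $r\log12$ bits per user, where $r=\min\{M,N_1+N_2\}$. For noiseless channels $Y_k=H_kX$ over a finite field, the capacity region equals $\mathcal B$.*

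*Proof.* The outer bound is recalled in Appendix B. For achievability, send $X=X_1+X_2$. This turns (6) into (1) with $H_{j1}=H_{j2}=H_j$.

Take the two pairs in (7) to be independent and, without loss of generality, to have zero-mean inputs with covariances $K_1,K_2$. With independent $G_k\sim\mathcal{CN}(0,K_1+K_2)$, set

$$
X_k=(\bar X_k+G_k)/\sqrt6,\qquad U_k=(\bar U_k,G_k).
$$

Then $\mathbb E\|X\|^2\le P$. The energy test of Appendix A is applied to the sum $X$.

Define

$$
\kappa=\mathbb E\log\det(I+H_1K_2H_1^\dagger),\qquad \psi=I(\bar X_2;H_1\bar X_2+Z_1|\bar U_2,S).
$$

The last inequality of (7) gives $R_1\le\kappa-\psi$. Attenuating an input degrades the channel, so $\rho_2\le\psi$.

Each of $a_1$, $I(X_1,X_2;Y_1)$ and $I(X_1,X_2;Y_1,V_1|U_1)$ is at least the information that $Y_1$ carries about one Gaussian layer when all other signal components are known. For the first two use $G_1$, and for the third use $G_2$. This information equals

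$$
\mathbb E\log\det\big(I+\tfrac16H_1(K_1+K_2)H_1^\dagger\big)\ge\kappa-r\log6.
$$

Hence $a_1,c_1,d_1\ge R_1-r\log6$.

Next, let $H$ stack $H_1$ and $H_2$. Then $b_1=I(\bar X_1;H\bar X_1/\sqrt6+Z|\bar U_1,S)$ with white noise $Z$. Within the range of $H$,

$$
h(H\bar X_1+Z|\bar U_1,S)\le h(H\bar X_1+\sqrt6\,Z|\bar U_1,S),
$$

so the attenuation costs at most $r\log6$ bits. The first inequality of (7) now gives $b_1\ge R_1-r\log6$. Since $\Delta_1\le r$, Theorem 1 proves the claim for user 1. User 2 is symmetric.

Over a finite field, take $G_k$ uniform and $X_k=\bar X_k+G_k$, and put $\kappa=\mathbb E\operatorname{rank}H_1\cdot\log|\mathbb F|$. The same steps apply with no attenuation and with $\Delta_k=0$. ∎

## V. Concluding Remarks

Delayed state information allows a transmitter to describe, one block late, exactly the signal that the Telatar–Tse genie would reveal. Hashing this description and decoding it jointly makes it useful to both receivers. The resulting loss is the same one bit per receive antenna as for fixed gains, whatever the fading law.

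The scheme relies on each transmitter learning its cross link. It therefore does not determine the capacity region when the transmitters have no state information. That problem, and the extension to three or more users, are not settled here.

## Appendix A: Proof of Theorem 1

Fix an input law, a number of blocks $B$ and $\epsilon>0$. Put $\rho_k'=\rho_k+\epsilon$. Each block has length $n$, and integer rounding is ignored.

We use the soft-covering lemma [18] in the following form. Suppose $I(X;V|C)<\rho'$. Draw $C^n$ i.i.d., and draw $2^{n\rho'}$ sequences $V^n(l)$ independently from $\prod_t p(v_t|c_t)$. Then the expected total variation distance between

$$
2^{-n\rho'}\sum_l\prod_t p(x_t|v_t(l),c_t)\qquad\text{and}\qquad\prod_t p(x_t|c_t)
$$

tends to zero. This holds on standard Borel alphabets.

*Codebook generation.* Independently for each block, draw an i.i.d. sequence $Q^n$. Then, for each user $k$, draw the following codewords memorylessly and conditionally independently:

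- $U_k^n(l)$ from $p(u_k|q)$, for $l\le2^{n\rho_k'}$;
- $X_k^n(w,l)$ from $p(x_k|u_k,q)$ given $U_k^n(l)$, for $w\le2^{nBR_k}$;
- $V_k^n(l'|l)$ from $p(v_k|u_k,q,s)$ given $U_k^n(l)$ and the block's states, for $l'\le2^{n\rho_k'}$.

The last family is generated from random seeds fixed in advance. Each of its members is thus a known function of the block's states.

*Encoding.* Put $L_{k,0}=1$. In block $b$, user $k$ sends $X_k^n(W_k,L_{k,b-1})$. The same message is used in every block. After learning the states, it chooses $L_{k,b}=l'$ with probability proportional to

$$
\prod_t\frac{p(v_t|x_t,s_t)}{p(v_t|u_t,q_t,s_t)},\qquad v^n=V_k^n(l'|L_{k,b-1}).
$$

If all weights vanish, it chooses $l'=1$. This is the likelihood encoder [19].

*An idealized distribution.* Modify the experiment as follows. In each block, choose $L_{k,b}$ uniformly. Then draw the transmitted codeword from $p(x_k|u_k,v_k,q,s)$, given the cloud center in use and the selected quantization codeword. Draw all other codewords as before.

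By Bayes' rule, the posterior law of $L_{k,b}$ in this experiment is the encoder's rule. Apply soft covering with $C=(Q,S,U_k)$ to each of the $2B$ quantization steps. It shows that the total variation distance between the actual and idealized experiments tends to zero. We may therefore analyze the idealized one.

In it, condition on the messages and the true indices. The blocks are then independent. In each block, the true codewords, states and outputs are i.i.d. with the single-letter law. Every other codeword has the conditional law stated in the construction.

*Decoding.* We describe receiver 1. For $E\subseteq\{1,2\}$, put

$$
\Xi_E=\big(X_1,(U_k,V_k)_{k\in E}\big),\qquad \Theta_E=\big(Q,S,Y_1,(U_k,V_k)_{k\notin E}\big).
$$

Define a reference law for $\Xi_E$ given $\Theta_E$ by

$$
\nu_E=p(x_1|u_1,q)\prod_{k\in E}p(u_k|q)\,p(v_k|u_k,q,s).
$$

Let $\lambda_E$ be the density of the true conditional law with respect to $\nu_E$, and let $\Gamma_E=\mathbb E\log\lambda_E$. These divergences are finite, as computed below. Choose a version of $\lambda_E$ whose $\nu_E$-integral is at most one for every value of $\Theta_E$.

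A candidate consists of a message $w$ and indices $(l_{1,b},l_{2,b})_{b=1}^B$, with $l_{k,0}=1$. In block $b$ it specifies the codewords

$$
U_k^n(l_{k,b-1}),\qquad V_k^n(l_{k,b}|l_{k,b-1}),\qquad X_1^n(w,l_{1,b-1}).
$$

The candidate passes if $\sum_t\log\lambda_E\ge n(\Gamma_E-\epsilon)$ in every block and for every $E$. The receiver outputs $w$ if it is the only message belonging to a passing candidate.

*Analysis of the probability of error.* The true candidate passes with probability tending to one, by the law of large numbers.

Fix a candidate with $w\ne W_1$, and let $E_b=\{k:l_{k,b-1}\ne L_{k,b-1}\}$. In block $b$, its sequence $\Xi_{E_b}^n$ has conditional law $\nu_{E_b}^{\otimes n}$ given its sequence $\Theta_{E_b}^n$. Indeed, its message codeword was not transmitted, and for $k\in E_b$ it uses a cloud different from the true one. This holds whether or not the new indices $l_{k,b}$ are correct. By Markov's inequality, the candidate passes block $b$ with probability at most $2^{-n(\Gamma_{E_b}-\epsilon)}$.

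Write $\rho'(E)=\sum_{k\in E}\rho'_k$. There are at most $4^B$ patterns $(E_1,\dots,E_B)$. Each pattern corresponds to at most $2^{n(\rho_1'+\rho_2')}\prod_b2^{n\rho'(E_b)}$ index sequences, where the first factor counts the final indices. By independence across blocks, the probability that some wrong message passes is at most

$$
4^B\,2^{nBR_1}\,2^{n(\rho_1'+\rho_2')}\,2^{-nB\left(\min_E[\Gamma_E-\rho'(E)]-\epsilon\right)}.\tag{8}
$$

It remains to evaluate $\Gamma_E$. Given $(Q,S)$, the triples $(U_1,X_1,V_1)$ and $(U_2,X_2,V_2)$ are independent. Together with injectivity, this gives

$$
\Delta_1=I(X_2;Y_1|X_1,U_2,V_2)=I(X_2;Y_1,V_1|X_1,U_1,U_2,V_2).
$$

The definition of $\nu_E$ and the chain rule then give

$$
\begin{aligned}
\Gamma_\emptyset&=I(X_1;Y_1,V_1|U_1,U_2,V_2)\\
&=I(X_1,X_2;Y_1,V_1|U_1,U_2,V_2)-\Delta_1\ \ge\ b_1-\Delta_1,\\[2pt]
\Gamma_{\{1\}}-\rho_1&=I(X_1;Y_1|U_2,V_2)\\
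&=I(X_1,X_2;Y_1|U_2,V_2)-\Delta_1\ \ge\ a_1-\Delta_1,\\[2pt]
\Gamma_{\{2\}}-\rho_2&=I(X_1,U_2,V_2;Y_1,V_1|U_1)-\rho_2=d_1-\Delta_1,\\[2pt]
\Gamma_{\{1,2\}}-\rho_1-\rho_2&=I(X_1,U_2,V_2;Y_1)-\rho_2=c_1-\Delta_1.
\end{aligned}
$$

The two inequalities follow by moving $X_2$ into the conditioning, after which $(U_2,V_2)$ can be dropped. Thus (8) tends to zero if

$$
R_1<\mu_1-\Delta_1-3\epsilon-(\rho_1'+\rho_2')/B.
$$

Receiver 2 is treated in the same way with the same codebooks. A user whose bound is not positive sends a single message, which does not affect the analysis of the other receiver.

*Power constraint.* Replace a codeword by zero if its energy exceeds $n(P_k+\epsilon)$. In the idealized experiment this happens with vanishing probability. Appending a fraction $O(\epsilon)$ of silent slots then restores power $P_k$.

Finally, fix a realization of the codebooks and of all random seeds for which the error probability is small. Letting $n\to\infty$, then $B\to\infty$, and then $\epsilon\to0$ proves the theorem. ∎

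## Appendix B: Upper Bounds

*Interference channel.* Fix a code. Generate $V_{k,t}$ from $(X_{k,t},S_t)$ using independent randomness. Let $\tau$ be uniform on $\{1,\dots,n\}$, and set

$$
Q=(\tau,S^{\tau-1}),\qquad U_k=V_k^{\tau-1},\qquad (X_k,Y_k,V_k,S)=(X_{k,\tau},Y_{k,\tau},V_{k,\tau},S_\tau).
$$

Given $Q$, the pair $(U_k,X_k)$ depends only on $W_k$ and the randomness used for $V_k$. The current state is independent of all these variables. Hence they form an input law.

By Fano's inequality,

$$
n(R_1-\epsilon_n)\le I(X_1^n;Y_1^n|S^n),\qquad\epsilon_n\to0.\tag{9}
$$

We use three facts repeatedly:

- $X_1^n$ and $X_2^n$ are independent given $S^n$.
- Given $(X_{1,t},X_{2,t},S_t)$, the outputs at time $t$ are independent of all inputs, all states and all earlier outputs.
- Future states are independent of all variables up to time $t$.

The information about the interfering input has an exact single-letter form:

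$$
\begin{aligned}
I(X_2^n;Y_1^n|X_1^n,S^n)&=I(X_2^n;T_2^n|S^n)=I(X_2^n;V_2^n|S^n)\\
&=\sum_tI(X_{2,t};V_{2,t}|V_2^{t-1},S^t)=n\rho_2.
\end{aligned}\tag{10}
$$

The first equality uses injectivity. The second holds because $V_2^n$ and $T_2^n$ have the same joint law with $(X_2^n,S^n)$. Since $V_1^n$ is independent of $(X_2^n,Y_1^n)$ given $(X_1^n,S^n)$, the value of (10) is unchanged if $Y_1^n$ is replaced by $(Y_1^n,V_1^n)$.

We now bound the right side of (9) in four ways.

1. Giving $X_2^n$ to the receiver yields
$$
I(X_1^n;Y_1^n|X_2^n,S^n)\le\sum_tI(X_{1,t};Y_{1,t}|X_{2,t},S^t)=na_1.
$$

2. Giving both $X_2^n$ and $V_1^n$ yields
$$
I(X_1^n;Y_1^n,V_1^n|X_2^n,S^n)\le\sum_tI(X_{1,t};Y_{1,t},V_{1,t}|V_1^{t-1},X_{2,t},S^t)=nb_1.
$$

3. With no side information, (10) yields
$$
I(X_1^n,X_2^n;Y_1^n|S^n)-n\rho_2\le\sum_tI(X_{1,t},X_{2,t};Y_{1,t}|S^t)-n\rho_2=nc_1.
$$

4. Giving only $V_1^n$ and using (10) yields
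$$
\begin{aligned}
&I(X_1^n,X_2^n;Y_1^n,V_1^n|S^n)-n\rho_2\\
&\qquad\le\sum_tI(X_{1,t},X_{2,t};Y_{1,t},V_{1,t}|V_1^{t-1},S^t)-n\rho_2=nd_1.
\end{aligned}
$$

Thus $R_1\le\mu_1+\epsilon_n$. The symmetric argument gives $R_2\le\mu_2+\epsilon_n$ for the same input law. Hence $\mathcal C\subseteq\mathcal O$. ∎

*Broadcast channel.* Allow output feedback. Put $\bar U_{2,t}=(W_1,Y_1^{t-1},Y_2^{t-1},S^{t-1})$, and note that $(\bar U_{2,t},X_t)$ is independent of $S_t$. Fano's inequality gives

$$
\begin{aligned}
n(R_1-\epsilon_n)&\le I(W_1;Y_1^n|S^n)\le\sum_tI(\bar U_{2,t};Y_{1,t}|S_t),\\
n(R_2-\epsilon_n)&\le I(W_2;Y_1^n,Y_2^n|W_1,S^n)\le\sum_tI(X_t;Y_{1,t},Y_{2,t}|\bar U_{2,t},S_t).
\end{aligned}
$$

Taking $\bar U_2=(\tau,\bar U_{2,\tau})$ and $\bar X_2=X_\tau$ gives the second line of (7). Exchanging the users gives the first. ∎

## Appendix C: Proof of Theorem 3

For an input law, define $f_k(\gamma)=I(X_k;\sqrt\gamma X_k+Z|U_k,Q)$ with $Z\sim\mathcal{CN}(0,1)$. Combining independent Gaussian observations of a scalar input gives

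$$
\rho_2=\mathbb Ef_2(g_{12}),\qquad b_1=\mathbb Ef_1(g_{11}+g_{21}).\tag{11}
$$

*Upper bound.* By the I-MMSE identity [20], $f_k'(\gamma)$ equals $\log e$ times the minimum mean-square error of $X_k$ given the observation and $(U_k,Q)$. Linear estimation bounds this error by $1/(1+\gamma)$. Hence $f_k=F_k$ for some profile $\alpha_k$ with values in $[0,1]$. The first three lines of (5) now follow from Theorem 2, equation (11) and the Gaussian maximum-entropy bound.

For the fourth line, let $\tilde Z\sim\mathcal{CN}(0,1+g_{12})$ be independent of everything else given $S$. Put $\tilde Y=H_{11}X_1+\tilde Z$, so that $Y_1+\tilde Z=\tilde Y+T_2$. Then

$$
\begin{aligned}
h(Y_1|V_1,U_1)&\le h(\tilde Y+T_2|V_1,U_1)\\
&=h(\tilde Y|V_1,U_1)+I(T_2;\tilde Y+T_2|V_1,U_1)\\
&\le h(\tilde Y|V_1,U_1)+I(T_2;T_2+\tilde Z)\\
&\le h(\tilde Y|V_1,U_1)+1.
\end{aligned}
$$

The last step holds because $T_2$ has power at most $1+g_{12}$ given $S$. Adding $h(V_1|U_1)$ and subtracting the two noise entropies gives

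$$
I(X_1,X_2;Y_1,V_1|U_1)\le\mathbb E\Big[\log(1+g_{12})+f_1\Big(g_{21}+\frac{g_{11}}{1+g_{12}}\Big)\Big]+1.
$$

This is the fourth line of (5) with one bit of slack. All right sides of (5) are nonnegative, so the first assertion follows.

*Realizing a profile.* Fix a profile $\alpha$ with associated function $F$. Put

$$
A(x)=\int_0^x\alpha,\qquad n_m=\lfloor A(2m)/2\rfloor,\qquad e_j=n_j-n_{j-1}\in\{0,1\}.
$$

With $B_j$ independent and uniform on $\{\pm1\pm i\}$, define

$$
D=\frac{\sqrt3}{2}\sum_{j\ge1}e_jB_j2^{-j},\qquad f(\gamma)=I(D;\sqrt\gamma D+Z).
$$

Then $\mathbb E|D|^2\le1/2$. We claim that

$$
F(\gamma)-6.74\le f(\gamma)\le F(\gamma)+1.59\qquad\text{for all }\gamma\ge0.\tag{12}
$$

Choose $m\ge0$ with $4^m\le1+\gamma<4^{m+1}$. Then $2n_m\le F(\gamma)\le2n_m+4$. Let $D_m$ be the sum of the first $m$ terms of $D$. It has entropy $2n_m$, and the independent remainder $D-D_m$ has variance at most $4^{-m}/2$. Therefore

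$$
f(\gamma)\le2n_m+\log(1+\gamma4^{-m}/2)\le2n_m+\log3,
$$

which gives the upper bound in (12).

The lower bound is immediate when $m=0$. For $m\ge1$ we use the dithering argument of Ozarow and Wyner [22]. The variable $D_m$ lies on a square grid with cell area $3\cdot4^{-m}$. Add an independent dither uniform on one cell, which has variance $4^{-m}/2$. Estimating the dithered variable by $D+Z/\sqrt\gamma$ has mean-square error at most $4^{-m}+1/\gamma$. Since $\gamma\ge\frac34 4^m$, the maximum-entropy bound gives

$$
H(D_m|\sqrt\gamma D+Z)\le\log\frac{\pi e(4^{-m}+1/\gamma)}{3\cdot4^{-m}}\le\log\frac{7\pi e}{9}<2.74.
$$

Thus $f(\gamma)\ge2n_m-2.74$, which proves (12).

*Achievability.* Given $\alpha_1,\alpha_2$, construct independent signals $D^{(1)},D^{(2)}$ as above. Set $X_k=D^{(k)}+G_k$ and $U_k=G_k$, with independent $G_k\sim\mathcal{CN}(0,1/2)$. The functions $f_k$ then satisfy (12). Conditioning on the digit signals gives

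$$
a_1\ge\mathbb E\log(1+g_{11})-1,\qquad I(X_1,X_2;Y_1)\ge\mathbb E\log(1+g_{11}+g_{12})-1.
$$

Similarly, since $f_1$ is nondecreasing,

$$
\begin{aligned}
I(X_1,X_2;Y_1,V_1|U_1)&\ge I(D^{(1)},G_2;Y_1,V_1|G_1,D^{(2)})\\
&=\mathbb E\Big[f_1\Big(g_{21}+\frac{g_{11}}{1+g_{12}/2}\Big)+\log(1+g_{12}/2)\Big]\\
&\ge\mathbb E\Big[f_1\Big(g_{21}+\frac{g_{11}}{1+g_{12}}\Big)+\log(1+g_{12})\Big]-1.
\end{aligned}
$$

By (11) and (12), each of $a_1,b_1,c_1,d_1$ is at least the corresponding right side of (5) minus $1+6.74+1.59=9.33$ bits. Since $\Delta_1\le1$, Theorem 1 gives a total loss below 11 bits. User 2 is symmetric. ∎
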